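# Short Proofs of Riesz Polarization Inequalities in Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the bounds and asymptotics of Erdélyi and Saff for the maximum Riesz polarization of the unit sphere, the unit ball, and more general compact sets. For nonintegrable kernels, the upper bounds follow by truncating the kernel at the value of the polarization. The lower bounds follow from the pigeonhole principle, without the Poppy-seed Bagel Theorem or its analog at the critical exponent. Every constant is recovered, and one estimate is slightly improved. We also replace the variational proof of their inequality for $p=4$ on the circle by one partial fraction expansion.

## 1. Introduction

Let $A\subset\mathbb R^m$ be an infinite compact set and let $p>0$. For a list $\omega_n=\{x_1,\dots,x_n\}$ of points of $A$, with repetitions allowed, put
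$$M^p(\omega_n,A):=\min_{x\in A}\sum_{j=1}^n\frac1{|x-x_j|^p},\qquad M_n^p(A):=\max_{\omega_n\subset A}M^p(\omega_n,A).$$
These *Riesz polarization quantities* go back to Ohtsuka [O-67]. The main results of Erdélyi and Saff [ES-13, Theorems 3.1 and 3.2] describe the growth of $M_n^p(A)$, for all $p>0$, when $A$ is the sphere or the ball of dimension $d$.

For $p\ge d$, their lower bounds are deduced from the minimum energy asymptotics of [HS-05] and [BHS-08], and most of the work lies in those theorems. The case $p=d$ of [HS-05] rests in turn on the asymptotics and equidistribution of minimizers on the sphere, from [KS-98] and [GS-01]. Their upper bounds come from deleting a ball around each $x_j$, averaging over what is left, and tuning the radius.

Borodachov and Bosuwan [BB-14] follow the same two routes for subsets of manifolds. For $p>d$, the existence of $\lim M_n^p(A)/n^{p/d}$ was established for large classes of sets in [BHRS-18] and [HPS-19]. That stronger result, conjectured in [ES-13], takes longer arguments and is not reproved here.

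We use two observations instead.

* If a sum of positive terms is at least $M$, it remains at least $M$ when each term is truncated at $M$. One integration then gives the upper bounds, with no exceptional set and no radius to choose.
* At *every* point of an $(n+1)$-point energy minimizer, the potential of the other points is at most $M_n^p(A)$. So for the lower bounds it suffices to find one crowded cell of a grid. The asymptotics of the total energy of $A$ are not needed.

For the sphere and the ball, the only nonelementary input is the classical description of their equilibrium measures, which is used when $p<d$.

Section 2 states the inequalities for general sets, and Section 3 those for the sphere and the ball. Section 4, which is independent of the rest, treats the circle. The proofs for Sections 2 and 3 are in Section 5.

## 2. Polarization inequalities for general sets

The *Riesz $p$-energy* of a finite set $X$ and the *minimum $n$-point energy* of $A$ are
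$$E_p(X):=\sum_{x,y\in X,\ x\ne y}|x-y|^{-p},\qquad \mathcal E_p(A;n):=\min\{E_p(X):X\subset A,\ \#X=n\}.$$
The *Wiener constant* $W_p(A)$ is the infimum of $\iint|x-y|^{-p}\,d\mu(x)\,d\mu(y)$ over probability measures $\mu$ on $A$. We write $\beta_d$ for the volume of the unit ball of $\mathbb R^d$, with $\beta_0=1$, and $B(x,r)$ for an open ball. Hausdorff measure $\mathcal H_d$ is normalized to agree with Lebesgue measure on $\mathbb R^d$.

For $p>d$, the constant in the estimates of [ES-13] is the energy constant of the unit cube,
$$C_{p,d}:=\liminf_{k\to\infty}\frac{\mathcal E_p([0,1]^d;k)}{k^{1+p/d}}.\tag{2.1}$$
It is elementary that $0<C_{p,d}<\infty$ (see [HS-05, Lemma 3.1]). The lower limit is known to be a limit, but we do not use this.

Our first statement is [ES-13, Theorem 2.3]. A quotient with denominator $0$ is read as $\infty$.

**Theorem 2.1.** *Let $A\subset\mathbb R^m$ be an infinite compact set and let $d\in\mathbb N$. For every $p>0$,*
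$$M_n^p(A)\ge\frac{\mathcal E_p(A;n)}{n-1}\quad(n\ge2),\qquad \lim_{n\to\infty}\frac{M_n^p(A)}n\ge W_p(A).\tag{2.2}$$
*If $A$ lies in a $d$-dimensional embedded $C^1$-manifold, then*
$$\liminf_{n\to\infty}\frac{M_n^p(A)}{n^{p/d}}\ge\frac{C_{p,d}}{\mathcal H_d(A)^{p/d}},\qquad p>d,\tag{2.3}$$
$$\liminf_{n\to\infty}\frac{M_n^d(A)}{n\log n}\ge\frac{\beta_d}{\mathcal H_d(A)}.\tag{2.4}$$
*Inequality (2.3) also holds if $A$ is $d$-rectifiable, that is, a Lipschitz image of a bounded subset of $\mathbb R^d$.*

The inequalities (2.2) are older; see [O-67] and [FN-08]. The upper bounds take the following explicit form.

**Theorem 2.2.** *Let $\mu$ be a probability measure on $A$ such that*
$$\mu(B(x,r))\le ar^d,\qquad x\in A,\ r>0.\tag{2.5}$$
*Then*
$$M_n^p(A)\le\Big(\frac{pan}{p-d}\Big)^{p/d},\qquad p>d,\ n\ge1,\tag{2.6}$$
$$M_n^d(A)\le an\,\frac{\log n+\log\log n}{1-(\log n)^{-1}},\qquad n\ge3.\tag{2.7}$$
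*If, in place of (2.5), we have $\int|x-y|^{-p}\,d\mu(x)\le w$ for all $y\in A$, then*
$$M_n^p(A)\le nw,\qquad n\ge1.\tag{2.8}$$

Frostman's lemma [M-95, Theorem 8.8] says that every compact set with $\mathcal H_d(A)>0$ carries a probability measure satisfying (2.5) for some $a$. Thus Theorem 2.2 contains [ES-13, Theorem 2.4], where the constants necessarily depend on $A$. For $n=2$, use $M_2^d\le M_3^d$.

## 3. Polarization inequalities for the sphere and the ball

Let $\mathbb S^d\subset\mathbb R^{d+1}$ be the unit sphere, with normalized surface measure $\sigma_d$, and let $\mathbb B^d\subset\mathbb R^d$ be the closed unit ball. We have
$$\mathcal H_d(\mathbb S^d)=\frac{2\pi^{(d+1)/2}}{\Gamma(\frac{d+1}2)},\qquad \beta_d=\frac{\pi^{d/2}}{\Gamma(\frac d2+1)},\qquad \tau_d:=\frac{\beta_d}{\mathcal H_d(\mathbb S^d)}=\frac{\Gamma(\frac{d+1}2)}{d\sqrt\pi\,\Gamma(\frac d2)}.$$
As in [ES-13], we take from classical potential theory [L-72] the values
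$$W_p(\mathbb S^d)=2^{d-p-1}\frac{\Gamma(\frac{d+1}2)\Gamma(\frac{d-p}2)}{\sqrt\pi\,\Gamma(d-\frac p2)},\qquad 0<p<d,\tag{3.1}$$
$$W_p(\mathbb B^d)=\frac{\Gamma(\frac{d-p}2)\Gamma(\frac p2+1)}{\Gamma(\frac d2)},\qquad \max\{0,d-2\}<p<d.\tag{3.2}$$
We also use the classical fact that, in these ranges, the potential of the equilibrium measure is at most the Wiener constant at every point of the set. This measure is $\sigma_d$ for the sphere, and a multiple of $(1-|x|^2)^{(p-d)/2}\,dx$ for the ball.

**Theorem 3.1.** *Let $d\ge2$. Then*
$$\liminf_{n\to\infty}\frac{M_n^p(\mathbb S^d)}{n^{p/d}}\ge\frac{C_{p,d}}{\mathcal H_d(\mathbb S^d)^{p/d}}\quad(p>d),\qquad \lim_{n\to\infty}\frac{M_n^d(\mathbb S^d)}{n\log n}=\tau_d,$$
*and $M_n^p(\mathbb S^d)/n\to W_p(\mathbb S^d)$ for $0<p<d$. For every $n\ge3$,*
$$M_n^p(\mathbb S^d)\le\begin{cases}\Big(\dfrac{np\tau_d}{p-d}\Big)^{p/d},&p>d,\\[2mm] \tau_d\,n\,\dfrac{\log n+\log\log n}{1-(\log n)^{-1}},&p=d,\\[2mm] nW_p(\mathbb S^d),&0<p<d.\end{cases}$$

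**Theorem 3.2.** *Let $d\ge1$. Then*
$$\liminf_{n\to\infty}\frac{M_n^p(\mathbb B^d)}{n^{p/d}}\ge\frac{C_{p,d}}{\beta_d^{p/d}}\quad(p>d),\qquad \lim_{n\to\infty}\frac{M_n^d(\mathbb B^d)}{n\log n}=1,$$
*and $M_n^p(\mathbb B^d)/n\to W_p(\mathbb B^d)$ for $\max\{0,d-2\}<p<d$. If $0<p\le d-2$, then $M_n^p(\mathbb B^d)=n$ for all $n\ge1$. For every $n\ge3$,*
$$M_n^p(\mathbb B^d)\le\begin{cases}\Big(\dfrac{np}{p-d}\Big)^{p/d},&p>d,\\[2mm] n\,\dfrac{\log n+\log\log n}{1-(\log n)^{-1}},&p=d,\\[2mm] nW_p(\mathbb B^d),&\max\{0,d-2\}<p<d.\end{cases}$$

**Remark.** For $p=d$, the numerators in [ES-13] contain the further term $\log(2^da)$, with $a=\tau_d$ for the sphere and $a=1$ for the ball. We check in Section 5 that (2.5) holds with these values. Letting $r\downarrow2$ there gives $2^da\ge1$, so the bounds above imply the original ones.

## 4. The case $p=4$ on the unit circle

Hardin, Kendall, and Saff [HKS-13] proved that equally spaced points maximize polarization on $\mathbb S^1$ for every $p>0$. For $p=4$, Theorem 4.7 of [ES-13] says more, since it names a point where the potential is small. Its proof constructs an extremal polynomial and identifies it through Markov's inequality, equioscillation, and a case analysis.

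We keep the choice of point and the logarithmic differentiation from [ABE-13] and [ES-13]. The rest is replaced by (4.2) below, which is a form of M. Riesz's interpolation formula [R-14].

**Theorem 4.1.** *Let $z_1,\dots,z_n\in\mathbb S^1$, and let $z_0$ maximize $\prod_{j=1}^n|z-z_j|$ on $\mathbb S^1$. Then*
$$\sum_{j=1}^n\frac1{|z_0-z_j|^4}\le\frac{n^4}{48}+\frac{n^2}{24}.$$
*For distinct equally spaced points, the right side is the minimum of $\sum_j|z-z_j|^{-4}$ on $\mathbb S^1$. Hence it equals $M_n^4(\mathbb S^1)$.*

*Proof of Theorem 4.1.* Rotate so that $z_0=1$, write $z_j=e^{it_j}$ with $0<t_j<2\pi$, and set
$$\nu:=\frac n2,\qquad Q(t):=\prod_{j=1}^n\frac{\sin((t_j-t)/2)}{\sin(t_j/2)},\qquad \psi(t):=\frac1{|e^{it}-1|^2}=\frac1{4\sin^2(t/2)}.$$
Then $|Q|\le Q(0)=1$ on $\mathbb R$, so $Q'(0)=0$. We have $\psi''=6\psi^2-\psi$, which is positive because $\psi\ge1/4$. Since $-(\log|Q|)''=\sum_j\psi(t-t_j)$, it follows that
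$$6\sum_{j=1}^n|e^{it}-z_j|^{-4}=-(\log|Q|)^{(4)}(t)-(\log|Q|)''(t).\tag{4.1}$$
Put $\alpha:=-Q''(0)\ge0$. At $t=0$, the right side of (4.1) is $3\alpha^2-Q^{(4)}(0)+\alpha$.

Define $\varphi$ by $Q(t)=\cos\nu t+\varphi(t)\sin\nu t$. In the variable $w=e^{it}$, the function $\varphi$ is a polynomial of degree at most $n$ divided by $w^n-1$. Let $\theta_k:=2\pi k/n$, and note that $\cot\frac{t-\theta_k}2=i\frac{w+e^{i\theta_k}}{w-e^{i\theta_k}}$. Comparing residues gives the partial fraction expansion
$$\varphi(t)=\text{const}-\sum_{k=1}^{n-1}c_k\cot\frac{t-\theta_k}2,\qquad c_k=\frac{1-(-1)^kQ(\theta_k)}n\ge0.\tag{4.2}$$
The term $k=0$ is absent because $Q(0)=1$.

Thus $\varphi'=2\sum_kc_k\psi(t-\theta_k)$, so $\varphi'(0)\ge0$ and $\varphi'''(0)\ge0$. By Leibniz's rule,
$$\alpha=\nu^2-2\nu\varphi'(0)\le\nu^2,\qquad Q^{(4)}(0)=\nu^4-4\nu^3\varphi'(0)+4\nu\varphi'''(0)\ge2\nu^2\alpha-\nu^4.$$
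Therefore
$$6\sum_{j=1}^n|1-z_j|^{-4}\le3\alpha^2-2\nu^2\alpha+\nu^4+\alpha\le\nu^2\alpha+\nu^4+\alpha\le2\nu^4+\nu^2=\frac{n^4}8+\frac{n^2}4.$$

For equally spaced points, $Q(t)=\cos\nu t$. Then (4.1) equals $\nu^4(6s^2-4s)+\nu^2s$ with $s=\sec^2\nu t\ge1$, and its minimum is $2\nu^4+\nu^2$. $\square$

## 5. Proofs of Theorems 2.1, 2.2, 3.1, and 3.2

*Proof of Theorem 2.2.* Fix $\omega_n\subset A$ and let $M:=M^p(\omega_n,A)$, so that $0<M<\infty$. Integrating $M\le\sum_j|x-x_j|^{-p}$ against $\mu$ gives (2.8).

For the other bounds, observe that
$$M\le\sum_{j=1}^n\min\{|x-x_j|^{-p},M\},\qquad x\in A.$$
Indeed, either one term on the right equals $M$, or no term has been truncated. Integrating and using (2.5), we get
$$M\le\sum_{j=1}^n\int_0^M\mu\big(B(x_j,t^{-1/p})\big)\,dt\le n\int_0^M\min\{1,at^{-d/p}\}\,dt.\tag{5.1}$$
For $p>d$ this gives $M\le\frac{pan}{p-d}M^{1-d/p}$, which is (2.6).

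Let $p=d$. We may assume $M>a$, since otherwise (2.7) is clear. Put $u:=M/(an)$ and $L:=\log n>1$. From (5.1) and $\log(u/L)\le u/L-1$ we obtain
$$u\le1+L+\log u\le L+\log L+u/L,$$
which is (2.7). $\square$

The lower bounds use three lemmas. For a finite set $X$, let
$$U(X):=\max_{x\in X}\sum_{y\in X\setminus\{x\}}|x-y|^{-p}.$$
Clearly $U(X)\ge E_p(X)/\#X$, and $U(Y)\le U(X)$ when $Y\subset X$. The first lemma is the classical extremal property of Fekete points.

**Lemma 5.1.** *For each $n\ge1$ there is a set $X_n\subset A$ of $n+1$ points with $U(X_n)\le M_n^p(A)$.*

*Proof.* Let $X_n$ minimize $E_p$ among the $(n+1)$-point subsets of $A$. It exists by compactness and lower semicontinuity. Each $x\in X_n$ minimizes over $A$ the potential of the other $n$ points, since otherwise moving $x$ would lower the energy. So this potential at $x$ equals $M^p(X_n\setminus\{x\},A)\le M_n^p(A)$. $\square$

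The next proof writes the kernel as a superposition of overlaps of balls, a device of Fefferman and de la Llave [FL-86].

**Lemma 5.2.** *For $k\ge2$,*
$$\mathcal E_d([0,1]^d;k)\ge\beta_dk^2\log k-(2d^2\beta_d+1)k^2.$$

*Proof.* Let $\chi_r$ be the uniform probability density on $B(0,r)\subset\mathbb R^d$. Then $v_r:=\chi_r*\chi_r$ is a probability density of the form $r^{-d}v(|x|/r)$, and $v_r(0)=1/(\beta_dr^d)$. The substitution $s=|x|/r$ gives
$$d\beta_d\int_0^\infty v_r(x)\,\frac{dr}r=|x|^{-d}\,d\beta_d\int_0^\infty v(s)s^{d-1}\,ds=|x|^{-d}.\tag{5.2}$$

Let $x_1,\dots,x_k\in[0,1]^d$ be distinct. The function $F:=\sum_j\chi_r(\cdot-x_j)$ has integral $k$ and is supported in a cube of side $1+2r$. By the Cauchy–Schwarz inequality, $\int F^2\ge k^2(1+2r)^{-d}\ge k^2(1-2dr)$. Hence
$$\sum_{i\ne j}v_r(x_i-x_j)=\int F^2-kv_r(0)\ge k^2(1-2dr)-\frac k{\beta_dr^d}.$$
Multiply by $d\beta_d/r$ and integrate over $k^{-1/d}<r<1$. By (5.2), the left side becomes at most the energy. The right side becomes at least $\beta_dk^2\log k-2d^2\beta_dk^2-k(k-1)$. $\square$

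Comparison with small cubes by scaling comes from [HS-05]. Here only one cube is needed.

**Lemma 5.3.** *Let $K$ be a finite union of sets $f_i(K_i)$, where the $K_i\subset\mathbb R^d$ are compact, the maps $f_i:K_i\to\mathbb R^m$ are $1$-Lipschitz, and $\sum_i\mathcal H_d(K_i)<V$. Then, for finite sets $X\subset K$,*
$$\liminf_{\#X\to\infty}\frac{U(X)}{(\#X)^{p/d}}\ge\frac{C_{p,d}}{V^{p/d}}\quad(p>d),\qquad \liminf_{\#X\to\infty}\frac{U(X)}{\#X\log\#X}\ge\frac{\beta_d}V\quad(p=d).$$

*Proof.* Tile $\mathbb R^d$ by cubes of side $h$, and let $N$ be the number of pairs $(i,R)$ such that the cube $R$ meets $K_i$. As the $K_i$ are compact, we can fix $h$ so small that $Nh^d\le V$.

By the pigeonhole principle, some set $f_i(K_i\cap R)$ contains $k:=\lceil\#X/N\rceil$ points of $X$. Choose one preimage in $R$ for each of them. Since $f_i$ does not increase distances,
$$U(X)\ge\frac{\mathcal E_p(R;k)}k=\frac{\mathcal E_p([0,1]^d;k)}{h^pk}.$$
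Now $k/h^d\ge\#X/V$ and $\log k\sim\log\#X$. Apply definition (2.1) if $p>d$, and Lemma 5.2 if $p=d$. $\square$

*Proof of Theorem 2.1, except for the rectifiable case.* Let $X_n$ be as in Lemma 5.1. Deleting a point at which $U(X_n)$ is attained gives
$$\mathcal E_p(A;n)\le E_p(X_n)-2U(X_n)\le(n-1)M_n^p(A).$$

Joining two lists shows that $M_n^p(A)$ is superadditive in $n$, so $\lim M_n^p(A)/n$ exists in $(0,\infty]$. The uniform probability measure $\mu_n$ on $X_n$ satisfies
$$\iint\min\{|x-y|^{-p},T\}\,d\mu_n(x)\,d\mu_n(y)\le\frac{M_n^p(A)+T}{n+1},\qquad T>0.$$
Pass to a weak-star convergent subsequence and then let $T\to\infty$. This proves (2.2).

Now let $A$ lie in a $C^1$-manifold, and fix $\lambda>1$. Each $x\in A$ is the center of a closed ball $B$ with two properties:

* The orthogonal projection $\pi$ onto the tangent plane at $x$ satisfies $|y-z|\le\lambda|\pi y-\pi z|$ on $A\cap B$. This holds for all small radii.
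* $\mathcal H_d(A\cap\partial B)=0$. This excludes only countably many radii, since $\mathcal H_d(A)<\infty$.

Cover $A$ by finitely many such balls $B_i$. The compact sets $A_i:=(A\cap B_i)\setminus\bigcup_{j<i}\operatorname{int}B_j$ cover $A$ and overlap in null sets. Each $A_i$ is a $1$-Lipschitz image of $K_i:=\lambda\pi_i(A_i)$, and $\sum_i\mathcal H_d(K_i)\le\lambda^d\mathcal H_d(A)$.

As $\lambda>1$ is arbitrary, Lemma 5.3 applies to $K=A$ and $X=X_n$ with any $V>\mathcal H_d(A)$. This gives (2.3) and (2.4). $\square$

*Proof of Theorems 3.1 and 3.2.* Normalized volume on $\mathbb B^d$ satisfies (2.5) with $a=1$. On $\mathbb S^d$, the polar angle $\theta$ has density $d\tau_d\sin^{d-1}\theta$. For $d\ge2$ and $r\le2$, the substitution $\rho=2\sin(\theta/2)$ gives
$$\sigma_d(B(x,r))=d\tau_d\int_0^r\rho^{d-1}(1-\rho^2/4)^{(d-2)/2}\,d\rho\le\tau_dr^d.$$
The left side is constant for $r\ge2$, so (2.5) holds with $a=\tau_d$.

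All assertions for $p\ge d$ now follow from (2.3), (2.4), (2.6), and (2.7). In the ranges of (3.1) and (3.2), they follow from (2.2) and from (2.8) applied to the equilibrium measure.

For the ball with $0<p\le d-2$ we use superharmonicity, as in [ES-13] and [HPS-19]. The function $y\mapsto\int|x-y|^{-p}\,d\sigma_{d-1}(x)$ is radial and superharmonic on $\mathbb R^d$. By the mean value inequality, it is at most its value $1$ at the origin. So (2.8) gives $M_n^p(\mathbb B^d)\le n$, and $n$ points at the origin attain this bound. $\square$

It remains to prove (2.3) for rectifiable sets, which was not needed above. We may assume $m\ge d$. We use two standard facts about a compact $d$-rectifiable set $A\subset\mathbb R^m$.

**(a)** [F-69, 3.2.18] Let $\lambda>1$. Up to an $\mathcal H_d$-null set, $A$ is a countable disjoint union of subsets $g_i(L_i)$, where $L_i\subset\mathbb R^d$ is compact and both $g_i$ and its inverse are $\lambda$-Lipschitz.

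**(b)** [F-69, 3.2.39] The open $r$-neighborhood $A(r)$ of $A$ satisfies $\mathcal H_m(A(r))/(\beta_{m-d}r^{m-d})\to\mathcal H_d(A)$ as $r\to0$.

The idea of using (b) to move most points onto a well-behaved subset is from [BHS-08].

*Proof of Theorem 2.1 in the rectifiable case.* We may assume that the lower limit in (2.3) is finite, and we restrict $n$ to a subsequence attaining it. By Lemma 5.1, the points of $X_n$ are then at least $s_n:=cn^{-1/d}$ apart, for some fixed $c>0$.

Fix $V>\mathcal H_d(A)$ and $0<\eta<1/4$, and put $\varepsilon:=\eta(\eta c)^d\beta_m/\beta_{m-d}$. Apply (a) with $\lambda^{2d}\mathcal H_d(A)<V$. Finitely many of the pieces, together with one point of $A$, form a nonempty compact $d$-rectifiable set $K\subset A$ with $\mathcal H_d(A\setminus K)<\varepsilon$. Taking $K_i=\lambda L_i$ shows that $K$ satisfies the hypothesis of Lemma 5.3.

Let $r:=\eta s_n$. The balls $B(x,r)$ with $x\in X_n$ and $\operatorname{dist}(x,K)\ge2r$ are disjoint and lie in $A(r)\setminus K(r)$. By (b), applied to $A$ and to $K$, their number for large $n$ is at most
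$$\frac{\varepsilon\beta_{m-d}r^{m-d}}{\beta_mr^m}=\eta n.$$

Discard their centers, and move each remaining point of $X_n$ to a nearest point of $K$. Mutual distances decrease by at most $4\eta s_n$, so each stays at least $1-4\eta$ times its original value. The resulting set $Y_n\subset K$ therefore satisfies
$$\#Y_n\ge(1-\eta)n,\qquad U(Y_n)\le(1-4\eta)^{-p}M_n^p(A).$$
Lemma 5.3 now yields
$$\liminf_{n\to\infty}\frac{M_n^p(A)}{n^{p/d}}\ge(1-4\eta)^p(1-\eta)^{p/d}\frac{C_{p,d}}{V^{p/d}}.$$
Let $\eta\to0$ and $V\to\mathcal H_d(A)$. $\square$

## References

[ABE-13] G. Ambrus, K. Ball, and T. Erdélyi, *Chebyshev constants for the unit circle*, Bull. London Math. Soc. 45 (2013), 236–248.

[BB-14] S. V. Borodachov and N. Bosuwan, *Asymptotics of discrete Riesz $d$-polarization on subsets of $d$-dimensional manifolds*, Potential Anal. 41 (2014); arXiv:1307.1160.

[BHRS-18] S. V. Borodachov, D. P. Hardin, A. Reznikov, and E. B. Saff, *Optimal discrete measures for Riesz potentials*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1606.04128.

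[BHS-08] S. V. Borodachov, D. P. Hardin, and E. B. Saff, *Asymptotics for discrete weighted minimal Riesz energy problems on rectifiable sets*, Trans. Amer. Math. Soc. 360 (2008), 1559–1580.

[ES-13] T. Erdélyi and E. B. Saff, *Riesz polarization inequalities in higher dimensions*, J. Approx. Theory 171 (2013), 128–147. Theorem numbers refer to arXiv:1206.4729.

[F-69] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[FL-86] C. Fefferman and R. de la Llave, *Relativistic stability of matter I*, Rev. Mat. Iberoamericana 2 (1986), 119–213.

[FN-08] B. Farkas and B. Nagy, *Transfinite diameter, Chebyshev constant and energy on locally compact spaces*, Potential Anal. 28 (2008), 241–260.

[GS-01] M. Götz and E. B. Saff, *Note on $d$-extremal configurations for the sphere in $\mathbb R^{d+1}$*, in Recent Progress in Multivariate Approximation, Birkhäuser, 2001.

[HKS-13] D. P. Hardin, A. P. Kendall, and E. B. Saff, *Polarization optimality of equally spaced points on the circle for discrete potentials*, Discrete Comput. Geom. 50 (2013); arXiv:1208.5261.

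[HPS-19] D. P. Hardin, M. Petrache, and E. B. Saff, *Unconstrained polarization (Chebyshev) problems: basic properties and Riesz kernel asymptotics*, arXiv:1902.08497.

[HS-05] D. P. Hardin and E. B. Saff, *Minimal Riesz energy point configurations for rectifiable $d$-dimensional manifolds*, Adv. Math. 193 (2005), 174–204.

[KS-98] A. B. J. Kuijlaars and E. B. Saff, *Asymptotics for minimal discrete energy on the sphere*, Trans. Amer. Math. Soc. 350 (1998), 523–538.

[L-72] N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.

[M-95] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[O-67] M. Ohtsuka, *On various definitions of capacity and related notions*, Nagoya Math. J. 30 (1967), 121–127.

[R-14] M. Riesz, *Eine trigonometrische Interpolationsformel und einige Ungleichungen für Polynome*, Jahresber. Deutsch. Math.-Verein. 23 (1914), 354–368.
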